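\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title[The additivity principle for boundary-driven diffusive systems]{The additivity principle for boundary-driven diffusive systems with general, possibly discontinuous, transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The additivity principle conjectured by Bodineau and Derrida is proved, in its convexified form, for the variational problem of macroscopic fluctuation theory with two reservoirs and no external field. The long-time cost of a current fluctuation is shown to equal the convex envelope of its cost among time-independent profiles. No structural condition is imposed on the diffusivity or the mobility, which may be degenerate, singular or discontinuous, and Lipschitz domains of any dimension are allowed. For the Kipnis--Marchioro--Presutti coefficients, the principle is obtained in its original form.
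\end{abstract}

\maketitle

{
\let\thefootnote\relax
\footnote{{\bf MSC 2020}: 82C05; 60F10; 49J45; 35K59.}
\footnote{{\bf Keywords}: Additivity principle; Current fluctuations; Dynamical phase transitions; Discontinuous coefficients; Calibrations; Gamma-convergence.}
}
\setcounter{footnote}{0}

\section{Introduction}

The fluctuations of the current flowing between two reservoirs are a basic subject of non-equilibrium statistical mechanics. In macroscopic fluctuation theory (see the survey \cite{MFT}), a diffusive system is described by a diffusivity $D$ and a mobility $\sigma$. A density $\rho$ and a current $j$, related by $\rho_t+\operatorname{div}j=0$, are observed with an exponentially small probability, whose rate is the action
\begin{equation}\label{action}
\A_T(\rho,j):=\int_0^T\!\!\int_\Omega\frac{|j+D(\rho)\nabla\rho|^2}{2\sigma(\rho)}\dd x\dd t .
\end{equation}
The cost $\Phi(q)$ of sustaining a mean current $q$ is the least action per unit time, in the limit $T\to+\infty$.

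In \cite{BD1}, Bodineau and Derrida considered $\Omega=(0,1)$, with reservoir densities $\rho_0,\rho_1$. They conjectured an {\it additivity principle}, which amounts to saying that $\Phi$ coincides with
\begin{equation}\label{defU}
U(q):=\inf_{r(0)=\rho_0,\ r(1)=\rho_1}E(q,r),\qquad E(q,r):=\int_0^1\frac{(q+D(r)r')^2}{2\sigma(r)}\dd x .
\end{equation}
In other words, the optimal way of carrying a current should not depend on time.

Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{B1,B2} pointed out that $\Phi$ is convex, whereas $U$ need not be. Hence one has only
\[
\Phi\le U^{**}\le U,
\]
where the convex envelope $U^{**}$ is the cost of sharing the time between two stationary profiles. They proved that $\Phi=U$ when
\begin{equation}\label{oldcond}
D\sigma''\le D'\sigma' .
\end{equation}
This covers the symmetric exclusion and zero range processes. It does not cover the Kipnis--Marchioro--Presutti model of heat conduction \cite{KMP} (KMP for short), in which $D$ is constant and $\sigma$ is proportional to $\rho^2$. On a ring, moreover, traveling waves can be strictly cheaper than stationary profiles (see \cite{B2,BD2}).

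For systems with reservoirs, the principle was tested numerically on the KMP model in \cite{HG}, and a criterion for stability under small time-dependent perturbations was derived in \cite{SA}. Transitions between different stationary profiles were found in \cite{BKL}. Taking the principle for granted, the authors of \cite{ABDS} showed that in higher dimension the shape of $\Omega$ enters only through a capacity. As far as we know, it has remained open whether $\Phi<U^{**}$ can occur between two reservoirs. We prove that it cannot.

Let $I\subseteq\R$ be an open interval and let $\rho_0,\rho_1\in I$. Our standing hypotheses are the following.
\begin{enumerate}[label={$({\rm H}_\arabic*)$},ref={${\rm H}_\arabic*$}]
\item\label{H1} $D,\sigma:I\to(0,+\infty)$ are Borel functions, and $D,\sigma,1/D,1/\sigma$ are bounded on compact subsets of $I$.
\item\label{H2} $\sigma$ is upper semicontinuous.
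\item\label{H3} $\Omega\subset\R^N$ is a bounded connected Lipschitz domain, and $\Gamma_0,\Gamma_1\subset\partial\Omega$ are disjoint compact sets of positive surface measure.
\end{enumerate}
Thus $D$ and $\sigma$ may jump, and they may vanish or blow up at the ends of $I$. The reservoirs act on $\Gamma_0$ and $\Gamma_1$, and the rest of the boundary is insulated. In \eqref{defU} the infimum is taken over $r\in H^1(0,1)$ with values in $I$.

Let $v$ minimize the Dirichlet integral among the functions of $H^1(\Omega)$ equal to $0$ on $\Gamma_0$ and to $1$ on $\Gamma_1$. We put
\begin{equation}\label{notation}
\kappa:=\int_\Omega|\nabla v|^2\dd x,\qquad \Q_T(j):=\frac1T\int_0^T\!\!\int_\Omega j\cdot\nabla v\dd x\dd t .
\end{equation}
These are the capacity and the mean current from $\Gamma_0$ to $\Gamma_1$. For $\Omega=(0,1)$ and $\Gamma_i=\{i\}$ one has $v(x)=x$ and $\kappa=1$, and $\Q_T(j)$ is the space-time average of $j$.

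Given an initial profile $\gamma$ and a number $R\in[0,+\infty)$, we set (see Definition \ref{defpath})
\[
\Phi_T(q):=\frac1T\inf\Big\{\A_T(\rho,j):\ (\rho,j)\text{ is a path},\ \rho(0)=\gamma,\ \|\rho(T)-\gamma\|_{L^1}\le R,\ \Q_T(j)=q\Big\}.
\]
The choice $R=0$ gives closed paths. If $I$ is bounded and $R$ is large, the final profile is free. If $I$ is unbounded, the constraint prevents an unlimited storage of mass.

Our main result is obtained by combining Theorems \ref{t:lower} and \ref{t:upper} of Section 5.

\begin{thm}\label{mainthm}
For every profile $\gamma$, every $R\in[0,+\infty)$ and every $q\in\R$,
\[
\Phi(q):=\lim_{T\to+\infty}\Phi_T(q)=\kappa\,U^{**}\!\left(\frac q\kappa\right).
\]
In particular, $\Phi=U^{**}$ when $\Omega=(0,1)$.
\end{thm}

This goes beyond the works quoted above in several respects:
\begin{itemize}
\item neither \eqref{oldcond} nor any other relation between $D$ and $\sigma$ is required;
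\item all paths compete, and not only small perturbations of a stationary one;
\item the original identity $\Phi=U$ holds exactly when $U$ is convex, which is the case for KMP, and also whenever $\sigma$ attains its maximum between $\rho_0$ and $\rho_1$ (see Proposition \ref{p:convex});
\item the dependence on the domain predicted in \cite{ABDS} is obtained without assuming time independence.
\end{itemize}

The theorem concerns the macroscopic variational problem; the derivation of \eqref{action} from a particle system is a separate question. External fields and systems with three or more reservoirs are not treated here.

Our choice of variable and our regularization step are adapted from those used by Guarnotta and Marcelli \cite{GM} for traveling waves with discontinuous coefficients. They take the state as independent variable, treat the resulting singular first-order problem through an integral inequality, and reach discontinuous coefficients by regularization and stability of infima under $\Gamma$-convergence. Here the first-order problem governs the field conjugate to the current. Once this field is written as a function of the state, it can be evaluated along any time-dependent path, and it yields a lower bound for the action.

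Bounding an action by means of a Hamilton--Jacobi inequality is a classical device (see, e.g., \cite{CIPP}). The first integral of the stationary problem comes from \cite{BD1}, and the use of $v$ comes from \cite{ABDS}. The new point is the treatment of the singular regime, where we read the stationary problem as one of maximal length in a Lorentzian plane. The function $\tau$ of Lemma \ref{l:tau} is then a steep time function, of the kind occurring in the Lorentzian distance formula \cite{F,M}. No result of Lorentzian geometry is needed in the proofs.

Section 2 introduces the paths and collects their elementary properties. In Section 3 we study the first-order problem for a continuous mobility, and in Section 4 we approximate discontinuous mobilities. Section 5 contains the proof of Theorem \ref{mainthm} and the cases in which $U$ is convex.

\section{Paths and their properties}

Let $V:=\{\varphi\in H^1(\Omega):\varphi=0\text{ on }\Gamma_0\cup\Gamma_1\}$. By \eqref{H3}, the Poincar\'e inequality holds in $V$. Moreover $\kappa>0$, $0\le v\le1$, and
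\begin{equation}\label{harmonic}
\int_\Omega\nabla v\cdot\nabla\varphi\dd x=0\quad\text{for all }\varphi\in V.
\end{equation}
We shall use the standard chain rule $\nabla F(w)=f(w)\nabla w$, valid for $w\in H^1$ and for any primitive $F$ of a bounded Borel function $f$.

\begin{defi}\label{defpath}
A {\it profile} is a function $\gamma\in H^1(\Omega)$, with values in a compact subset of $I$, such that $\gamma=\rho_i$ on $\Gamma_i$ for $i=0,1$. A {\it path} on $[0,T]$ is a pair $(\rho,j)$ such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\rho\in L^2(0,T;H^1(\Omega))\cap C([0,T];L^2(\Omega))$ and $j\in L^2((0,T)\times\Omega;\R^N)$;
\item $\rho$ takes values in a compact subset of $I$, which may depend on the path, and $\rho(t)$ is a profile for a.e.\ $t$;
\item for all $\varphi\in V$ and $0\le t_1<t_2\le T$,
\[
\int_\Omega(\rho(t_2)-\rho(t_1))\varphi\dd x=\int_{t_1}^{t_2}\!\!\int_\Omega j\cdot\nabla\varphi\dd x\dd t .
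\]
\end{enumerate}
\end{defi}

\begin{prop}\label{p:paths}
The following statements hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{pa} If $r$ is admissible in \eqref{defU} and $q\in\R$, then $(r(v),q\nabla v)$ is a path, with mean current $\kappa q$ and action $T\kappa E(q,r)$.
\item\label{pb} Any two profiles are joined by a path on $[0,1]$ having finite action and zero mean current.
\item\label{pc} Let $(\rho,j)$ be a path with values in a compact interval $K\subset I$. Let $u:[0,1]\times K\to\R$ be Lipschitz continuous, with $u(0,\rho_0)=u(1,\rho_1)=0$. Then
\begin{equation}\label{chain}
\int_0^T\!\!\int_\Omega j\cdot\nabla[u(v,\rho)]\dd x\dd t=\int_\Omega\int_{\rho(0,x)}^{\rho(T,x)}u(v(x),\xi)\dd\xi\dd x .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We argue in four steps.

\medskip
{\bf Claim 1.} $\int_\Omega f(v)|\nabla v|^2\dd x=\kappa\int_0^1f(s)\dd s$ for every Borel function $f\ge0$.

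\smallskip
For bounded $f$, use \eqref{harmonic} with $\varphi=\int_0^vf-v\int_0^1f$. The general case follows by monotone convergence.

\medskip
{\bf Claim 2.} Statement \ref{pa} holds.

\smallskip
Approximating $r$ in $H^1(0,1)$ by smooth functions and using Claim 1, we find that $r(v)$ is a profile, with gradient $r'(v)\nabla v$. Condition (iii) follows from \eqref{harmonic}. The value of the action is given by Claim 1, and that of the current by \eqref{notation}.

\medskip
{\bf Claim 3.} Statement \ref{pb} holds.

\smallskip
Given profiles $\gamma,\tilde\gamma$, the Lax--Milgram theorem provides $\psi\in V$ such that $\int_\Omega\nabla\psi\cdot\nabla\varphi=\int_\Omega(\tilde\gamma-\gamma)\varphi$ for all $\varphi\in V$. Take $\rho(t):=(1-t)\gamma+t\tilde\gamma$ and $j:=\nabla\psi$. The action is finite by \eqref{H1}, and the mean current vanishes by \eqref{harmonic}.

\medskip
{\bf Claim 4.} Statement \ref{pc} holds.

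\smallskip
Fix $T'<T$. For $0<h<T-T'$ let $\rho_h(t)$ and $j_h(t)$ be the averages of $\rho$ and $j$ over $[t,t+h]$. They form a path on $[0,T']$ with values in $K$, and $\partial_t\rho_h\in L^2$. We may therefore test the continuity equation with $u(v,\rho_h(t))\in V$, which gives \eqref{chain} for $(\rho_h,j_h)$ on $[0,T']$.

As $h\to0$, we have $j_h\to j$ in $L^2$ and $\rho_h\to\rho$ in $C([0,T'];L^2(\Omega))$. The functions $u(v,\rho_h)$ are bounded in $L^2(0,T';H^1(\Omega))$, so they converge weakly to $u(v,\rho)$ in this space. Hence \eqref{chain} holds on $[0,T']$, and we let $T'\to T$.
\end{proof}

It is convenient to absorb the diffusivity into the state variable. Put
\begin{equation}\label{change}
Y(\xi):=\int_{\rho_0}^\xi\frac{D}{\sqrt\sigma},\qquad \chi(\xi):=\int_{\rho_0}^\xi\frac D\sigma,\qquad a:=\sigma\circ Y^{-1},\qquad y_1:=Y(\rho_1),\qquad b:=\chi(\rho_1).
\end{equation}
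The map $Y$ is locally bi-Lipschitz, and $a$ is upper semicontinuous on $Y(I)$. With $y=Y(\rho)$, expanding the square gives
\begin{equation}\label{expand}
\frac{|j+D(\rho)\nabla\rho|^2}{2\sigma(\rho)}=\frac{|j|^2}{2a(y)}+\frac{|\nabla y|^2}{2}+j\cdot\nabla\chi(\rho).
\end{equation}
In particular,
\begin{equation}\label{Uy}
U(q)=bq+\inf_{y(0)=0,\ y(1)=y_1}\ \frac12\int_0^1\left(\frac{q^2}{a(y)}+y'^2\right)\dd x ,
\end{equation}
where $y\in H^1(0,1)$ takes values in $Y(I)$.

\section{Reduction to a first-order problem}

Let $J$ be a non-degenerate compact interval containing $0$ and $y_1$. For a Borel function $\alpha$ on $J$, lying between two positive constants, and for $\nu\in\R$, define
\begin{equation}\label{defLambda}
\Lambda_\alpha(\nu):=\sup\left\{\nu q-\frac12\int_0^1\left(\frac{q^2}{\alpha(y)}+y'^2\right)\dd x\right\}.
\end{equation}
The supremum is taken over $q\in\R$ and over $y\in H^1(0,1)$ with values in $J$, $y(0)=0$ and $y(1)=y_1$. The function $\Lambda_\alpha$ is finite, even and convex, hence continuous. In the rest of this section $\alpha$ is {\it continuous}.

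To motivate what follows, consider a smooth optimizer in \eqref{defLambda}. It satisfies $q^2/\alpha(y)-y'^2=2e$ for some constant $e$. The conjugate field $p$, defined by $p'=q/\alpha(y)$, then solves
\begin{equation}\label{firstorder}
\frac{{\rm d}p}{{\rm d}y}=\pm\frac{q}{\sqrt{\alpha(y)\,(q^2-2e\,\alpha(y))}}
\end{equation}
as a function of the state. For $e<0$ this equation is regular on the whole of $J$. For $e>0$ it is singular at the turning points of the profile, and it has no meaning at the states where $2e\alpha>q^2$, which a time-dependent path may well visit. In this regime we let $p$ depend on the position too, and we ask only for an inequality.

\begin{defi}\label{defcal}
Let $\nu,\lambda\in\R$. A function $P=P(s,y)\in C^1([0,1]\times J)$ is a {\it $(\nu,\lambda)$-calibration} for $\alpha$ if:
\begin{enumerate}[label={\rm(\roman*)}]
\item $P(0,0)=0$ and $P(1,y_1)=\nu$;
\item $P$ is monotone in $s$, and $|P_y|\le\alpha^{-1/2}$;
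\item for every $y\in H^1(\Omega)$ with values in $J$, equal to $0$ on $\Gamma_0$ and to $y_1$ on $\Gamma_1$,
\[
\frac12\int_\Omega\Big(\alpha(y)\,|\nabla[P(v,y)]|^2-|\nabla y|^2\Big)\dd x\le\kappa\lambda .
\]
\end{enumerate}
\end{defi}

Set
\[
Z(y):=\int_0^y\alpha^{-1/2},\qquad z_1:=Z(y_1).
\]
The regular regime corresponds to $|\nu|<|z_1|$, and we deal with it first.

\begin{lemma}\label{l:regular}
If $|\nu|<|z_1|$, there exists a $(\nu,\Lambda_\alpha(\nu))$-calibration for $\alpha$.
\end{lemma}

\begin{proof}
For $k\in\R$ put
\[
P(y):=\int_0^y\frac{k}{\sqrt{\alpha(\alpha+k^2)}},\qquad \Psi(y):=\int_0^y\sqrt{\frac{\alpha}{\alpha+k^2}},\qquad \ell:=\Psi(y_1).
\]
The number $P(y_1)$ depends continuously on $k$ and tends to $\pm z_1$ as $k\to\pm\infty$. So we can fix $k$ with $P(y_1)=\nu$. Since $1-\alpha P'^2=\Psi'^2$, conditions (i) and (ii) hold, with $P$ independent of $s$. For $y$ as in (iii), the function $\Psi(y)$ equals $0$ on $\Gamma_0$ and $\ell$ on $\Gamma_1$. The minimality of $v$ gives
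\[
\frac12\int_\Omega\Big(\alpha(y)|\nabla P(y)|^2-|\nabla y|^2\Big)\dd x=-\frac12\int_\Omega|\nabla\Psi(y)|^2\dd x\le-\frac{\kappa\ell^2}{2}.
\]

It remains to check that $-\ell^2/2\le\Lambda_\alpha(\nu)$. Take $\bar y(x):=\Psi^{-1}(\ell x)$ and $q:=k\ell$ in \eqref{defLambda}. Then $\bar y'^2=\ell^2+q^2/\alpha(\bar y)$ and $(P(\bar y))'=q/\alpha(\bar y)$. The latter identity gives $\nu q=\int_0^1q^2/\alpha(\bar y)\dd x$, and therefore
\[
\Lambda_\alpha(\nu)\ge\frac12\int_0^1\left(\frac{q^2}{\alpha(\bar y)}-\bar y'^2\right)\dd x=-\frac{\ell^2}{2}.\qedhere
\]
\end{proof}

We turn to the singular regime. Let $m(z):=\sqrt{\alpha(Z^{-1}(z))}$ for $z\in Z(J)$, and extend $m$ continuously to $\R$ by making it constant on each side of $Z(J)$. Then $m$ is uniformly continuous and $0<m_-\le m\le m_+$ for suitable constants. For $p\ge|z|$ define
\begin{equation}\label{defd}
d(p,z):=\sup\int_0^pm(\zeta(s))\sqrt{1-\zeta'(s)^2}\dd s ,
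\end{equation}
where $\zeta:[0,p]\to\R$ ranges over the $1$-Lipschitz functions with $\zeta(0)=0$ and $\zeta(p)=z$. This is the distance from the origin for the Lorentzian metric $m(z)^2({\rm d}p^2-{\rm d}z^2)=\alpha(y)\,{\rm d}p^2-{\rm d}y^2$.

Appending a segment to $\zeta$ yields the integral inequality
\begin{equation}\label{dp}
d(p+t,z+\theta t)\ge d(p,z)+\sqrt{1-\theta^2}\int_0^tm(z+\theta s)\dd s\qquad\text{for }t\ge0,\ |\theta|\le1 .
\end{equation}
The choice of a linear $\zeta$ and Jensen's inequality give, respectively, the two bounds
\begin{equation}\label{dbounds}
m_-\sqrt{p^2-z^2}\le d(p,z)\le m_+\sqrt{p^2-z^2}.
\end{equation}
The next lemma links $d$ to the stationary problem.

\begin{lemma}\label{l:length}
If $p>|z_1|$, then $d(p,z_1)^2\le2\Lambda_\alpha(p)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be admissible for $d(p,z_1)$. Projecting $\zeta$ onto $Z(J)$ leaves $m(\zeta)$ and the endpoints unchanged, and does not increase $|\zeta'|$. So we may suppose that $\zeta$ takes values in $Z(J)$. Put
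\[
q:=\int_0^pm(\zeta)^2\dd s,\qquad x(s):=\frac1q\int_0^sm(\zeta)^2,\qquad y(x(s)):=Z^{-1}(\zeta(s)).
\]
The map $s\mapsto x(s)$ is a $C^1$ diffeomorphism of $[0,p]$ onto $[0,1]$, and $y$ is admissible in \eqref{defLambda}. Since $(Z^{-1})'=m$, we have $y'=q\zeta'/m(\zeta)$. Changing variable,
\[
\int_0^1\frac{q^2}{\alpha(y)}\dd x=qp,\qquad\int_0^1y'^2\dd x=q\int_0^p\zeta'^2\dd s .
\]
By \eqref{defLambda} and the Cauchy--Schwarz inequality,
\[
2\Lambda_\alpha(p)\ge qp-q\int_0^p\zeta'^2\dd s=\int_0^pm(\zeta)^2\dd s\int_0^p(1-\zeta'^2)\dd s\ge\left(\int_0^pm(\zeta)\sqrt{1-\zeta'^2}\dd s\right)^2 .
\]
We conclude by taking the supremum over $\zeta$.
\end{proof}

The function $d$ need not be differentiable. However, \eqref{dp} is linear in the pair $(d,m)$, so it survives mollification.

\begin{lemma}\label{l:tau}
Let $h>0$. For every sufficiently small $\delta>0$ there exists a smooth function $\tau$ on $C_\delta:=\{(p,z):p>|z|+\delta\}$ such that
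\begin{gather}
d(p-\delta,z)\le\tau(p,z)\le d(p+\delta,z),\label{tau1}\\
\tau_p\ge m_-,\qquad\tau_p\ge|\tau_z|,\label{tau2}\\
m(z)^2(\xi^2-\eta^2)\le(1+h)^2(\tau_p\,\xi+\tau_z\,\eta)^2\quad\text{for all }(\xi,\eta)\in\R^2.\label{tau3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{dp}, $d$ is non-decreasing in each of the coordinates $p+z$ and $p-z$. In particular it is Lebesgue measurable, and it is locally bounded by \eqref{dbounds}. Let $\omega$ be a smooth probability density supported in $\{|p|+|z|<\delta\}$. Put $\tau:=d*\omega$ and $m_\delta:=m*\omega$, where $m$ is regarded as a function of $(p,z)$. The monotonicity of $d$ gives \eqref{tau1}. Moreover $m_\delta\ge m_-$, and $m\le(1+h)m_\delta$ when $\delta$ is small.

Convolving \eqref{dp} with $\omega$, dividing by $t$ and letting $t\to0^+$, we get
\begin{equation}\label{steep}
\tau_p+\theta\tau_z\ge m_\delta\sqrt{1-\theta^2}\quad\text{in }C_\delta,\text{ for all }|\theta|\le1 .
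\end{equation}
The choices $\theta=0,\pm1$ give \eqref{tau2}. Inequality \eqref{tau3} is trivial if $|\eta|\ge|\xi|$. Otherwise, \eqref{steep} with $\theta=\eta/\xi$ gives $|\tau_p\xi+\tau_z\eta|\ge m_\delta\sqrt{\xi^2-\eta^2}$, and \eqref{tau3} follows.
\end{proof}

The level curves of $\tau$ provide the calibration in the singular regime.

\begin{prop}\label{p:cal}
Let $\alpha$ be continuous and positive on $J$. For every $\nu\in\R$ and $\eps>0$ there exists a $(\nu,\Lambda_\alpha(\nu)+\eps)$-calibration for $\alpha$.
\end{prop}

\begin{proof}
In view of Lemma \ref{l:regular} and of the symmetry $(\nu,P)\mapsto(-\nu,-P)$, we may assume $\nu\ge|z_1|$. Since $\Lambda_\alpha$ is continuous, we can fix $h>0$ such that
\begin{equation}\label{choiceh}
(1+h)^2\Lambda_\alpha(\nu+2h)\le\Lambda_\alpha(\nu)+\eps .
\end{equation}
Take $\tau$ from Lemma \ref{l:tau}, with $\delta<h$, and set
\[
\tau_0:=\tau(h,0),\qquad\tau_1:=\tau(\nu+h,z_1).
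\]
From \eqref{tau2} and $\nu\ge|z_1|$ we get $\tau_1\ge\tau_0$. From \eqref{tau1} we get $\tau_0\ge0$ and $\tau_1\le d(\nu+2h,z_1)$. Hence Lemma \ref{l:length} gives
\begin{equation}\label{gap}
(\tau_1-\tau_0)^2\le2\Lambda_\alpha(\nu+2h).
\end{equation}

By \eqref{dbounds} and \eqref{tau1},
\[
\tau_0\ge m_-(h-\delta),\qquad\tau(|z|+2\delta,z)\le m_+\sqrt{3\delta(2|z|+3\delta)}.
\]
We choose $\delta$ so small that $\tau(|z|+2\delta,z)<\tau_0$ for all $z$ in the compact set $Z(J)$. Since $\tau_p\ge m_-$, for each $(s,z)\in[0,1]\times Z(J)$ there is exactly one number $S(s,z)>|z|+\delta$ such that
\begin{equation}\label{implicit}
\tau(S(s,z),z)=\tau_0+s(\tau_1-\tau_0).
\end{equation}
By the implicit function theorem $S$ is smooth, with $S_s\ge0$ and $|S_z|=|\tau_z|/\tau_p\le1$. Furthermore, $S(0,0)=h$ and $S(1,z_1)=\nu+h$. Therefore
\[
P(s,y):=S(s,Z(y))-h
\]
satisfies conditions (i) and (ii) of Definition \ref{defcal}.

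Finally, let $y$ be as in (iii), and put $z:=Z(y)$ and $p:=S(v,z)$. Both functions belong to $H^1(\Omega)$, and $\nabla y=m(z)\nabla z$. Differentiating \eqref{implicit} we obtain
\[
\tau_p\,\partial_ip+\tau_z\,\partial_iz=(\tau_1-\tau_0)\,\partial_iv\quad\text{a.e.\ in }\Omega,\quad i=1,\dots,N.
\]
So, by \eqref{tau3},
\[
\alpha(y)|\nabla p|^2-|\nabla y|^2=\sum_{i=1}^Nm(z)^2\big((\partial_ip)^2-(\partial_iz)^2\big)\le(1+h)^2(\tau_1-\tau_0)^2|\nabla v|^2 .
\]
Integrating over $\Omega$ and using \eqref{gap} and \eqref{choiceh}, we get (iii).
\end{proof}

\section{Regularized approximating problems}

Proposition \ref{p:cal} requires a continuous weight, while the function $a$ in \eqref{change} is only upper semicontinuous. We approximate $a$ from above, because this can only lower the right-hand side of \eqref{expand}. It then suffices to know that the stationary problem is stable under the approximation.

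\begin{defi}\label{defreg}
Let $J\subset Y(I)$ be a non-degenerate compact interval containing $0$ and $y_1$. For $n\ge1$, the {\it $n$-th regularization} of $a$ on $J$ is
\[
a_n(y):=\max_{\eta\in J}\big(a(\eta)-n|y-\eta|\big),\qquad y\in J .
\]
\end{defi}

\begin{rmk}\label{r:reg}
Each $a_n$ is Lipschitz continuous, and $a\le a_{n+1}\le a_n\le\max_Ja$. A maximizer $\eta$ lies within distance $\max_Ja/n$ from $y$. Hence \eqref{H2} implies $a_n(y)\to a(y)$ for every $y\in J$.
\end{rmk}

The next statement is an instance of the stability of infima under monotone $\Gamma$-convergence (see \cite{Bra}). We include the short proof.

\begin{prop}\label{p:gamma}
For every $\nu\in\R$ one has $\Lambda_{a_n}(\nu)\to\Lambda_a(\nu)$ as $n\to\infty$.
\end{prop}

\begin{proof}
Put
\[
F_n(q,y):=\frac12\int_0^1\left(\frac{q^2}{a_n(y)}+y'^2\right)\dd x-\nu q ,
\]
and define $F$ in the same way, with $a$ in place of $a_n$. We have $F_n\le F_{n+1}\le F$, so it is enough to prove that $\lim_n\inf F_n\ge\inf F$.

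Choose admissible pairs $(q_n,w_n)$ with $F_n(q_n,w_n)\le\inf F_n+1/n$. As $a_n\le\max_Ja$, they are bounded in $\R\times H^1(0,1)$. Along a subsequence, $q_n\to q$, and $w_n\to w$ uniformly and weakly in $H^1$. For each fixed $k$, the continuity of $a_k$ gives
\[
\lim_{n\to\infty}\,(\inf F_n)\ge\liminf_{n\to\infty}F_k(q_n,w_n)\ge F_k(q,w).
\]
By Remark \ref{r:reg} and monotone convergence, $F_k(q,w)\to F(q,w)\ge\inf F$ as $k\to\infty$.
\end{proof}

\section{Main results}

We begin with a lower bound valid for every path and every finite time. As usual, $U^*(\mu):=\sup_{q}(\mu q-U(q))$.

\begin{thm}\label{t:lower}
Let $(\rho,j)$ be a path on $[0,T]$ with $\Q_T(j)=q$, and put $B:=\max\{|b|,\|\chi(\rho(0))\|_\infty\}$. Then, for every $\mu\in\R$,
\begin{equation}\label{lower}
\A_T(\rho,j)\ge T\big(\mu q-\kappa U^*(\mu)\big)-(2|\mu|+4B)\,\|\rho(T)-\rho(0)\|_{L^1(\Omega)} .
\end{equation}
In particular, if $\rho(T)=\rho(0)$ then $\A_T(\rho,j)\ge T\kappa\,U^{**}(q/\kappa)$.
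\end{thm}

\begin{proof}
Let $K\subset I$ be a non-degenerate compact interval containing $\rho_0$, $\rho_1$ and the values of $\rho$. Put $J:=Y(K)$ and $\nu:=\mu-b$. By \eqref{Uy} and \eqref{defLambda},
\begin{equation}\label{LU}
\Lambda_a(\nu)\le U^*(\mu).
\end{equation}
Fix $n\ge1$ and $\eps>0$. Let $a_n$ be as in Definition \ref{defreg}, and let $P$ be a $(\nu,\Lambda_{a_n}(\nu)+\eps)$-calibration for $a_n$, given by Proposition \ref{p:cal}. Define
\[
u(s,\xi):=P(s,Y(\xi))+\chi(\xi)-\mu s,\qquad(s,\xi)\in[0,1]\times K .
\]
This function is Lipschitz continuous, with $u(0,\rho_0)=0$ and $u(1,\rho_1)=\nu+b-\mu=0$.

Write $y:=Y(\rho)$ and $p:=P(v,y)$. Since $a\le a_n$,
\[
\frac{|j|^2}{2a(y)}\ge\frac{|j|^2}{2a_n(y)}\ge j\cdot\nabla p-\frac12a_n(y)|\nabla p|^2 .
\]
Inserting this into \eqref{expand}, we find
\[
\frac{|j+D(\rho)\nabla\rho|^2}{2\sigma(\rho)}\ge\mu\,j\cdot\nabla v+j\cdot\nabla[u(v,\rho)]-\frac12\Big(a_n(y)|\nabla p|^2-|\nabla y|^2\Big).
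\]
We integrate over $(0,T)\times\Omega$. Using \eqref{chain} for the second term and Definition \ref{defcal}(iii), at a.e.\ time, for the third one, we obtain
\begin{equation}\label{almost}
\A_T(\rho,j)\ge T\mu q-T\kappa\big(\Lambda_{a_n}(\nu)+\eps\big)+\int_\Omega\int_{\rho(0,x)}^{\rho(T,x)}u(v(x),\xi)\dd\xi\dd x .
\end{equation}

We now estimate the last term, uniformly in $K$, $n$ and $\eps$. By Definition \ref{defcal}(ii) and $a_n\ge a$,
\begin{equation}\label{lip}
\big|\partial_\xi[P(s,Y(\xi))]\big|\le\frac{Y'(\xi)}{\sqrt{\sigma(\xi)}}=\chi'(\xi)\quad\text{for a.e.\ }\xi\in K .
\end{equation}
So $u$ is non-decreasing in $\xi$, and consequently
\[
\int_{\rho(0)}^{\rho(T)}u(v,\xi)\dd\xi\ge u(v,\rho(0))\,(\rho(T)-\rho(0))\quad\text{a.e.\ in }\Omega.
\]
If $|\chi(\xi)|\le B$, then \eqref{lip} and Definition \ref{defcal}(i) give
\[
|P(0,Y(\xi))|\le B,\qquad|P(1,Y(\xi))|\le|\nu|+|\chi(\xi)-b|\le|\mu|+3B .
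\]
As $P$ is monotone in $s$, it follows that $|P(s,Y(\xi))|\le|\mu|+3B$ for all $s\in[0,1]$. Hence $|u(v,\rho(0))|\le2|\mu|+4B$ a.e.\ in $\Omega$.

Using this in \eqref{almost}, we let $\eps\to0$ and $n\to\infty$. Proposition \ref{p:gamma} and \eqref{LU} then yield \eqref{lower}. The last assertion follows by taking the supremum over $\mu$.
\end{proof}

The opposite bound is the time-sharing argument of \cite{B1,B2}, which we carry out in the present setting.

\begin{thm}\label{t:upper}
For every profile $\gamma$, every $R\ge0$ and every $q\in\R$,
\[
\limsup_{T\to+\infty}\Phi_T(q)\le\kappa\,U^{**}(q/\kappa).
\]
\end{thm}

\begin{proof}
The function $U$ is finite and non-negative. Its convex hull is therefore finite and continuous, and coincides with $U^{**}$. So, given $\eps>0$, there exist $\theta\in[0,1]$, numbers $q_1,q_2$ and functions $r_1,r_2$, admissible in \eqref{defU}, such that
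\[
\theta q_1+(1-\theta)q_2=\frac q\kappa,\qquad\theta E(q_1,r_1)+(1-\theta)E(q_2,r_2)\le U^{**}(q/\kappa)+\eps .
\]
For $T>3$ put $k:=T/(T-3)$. We use the stationary path $(r_1(v),kq_1\nabla v)$ for a time $\theta(T-3)$, and the stationary path $(r_2(v),kq_2\nabla v)$ for a time $(1-\theta)(T-3)$. Three paths of unit duration, given by Proposition \ref{p:paths}\ref{pb}, lead from $\gamma$ to $r_1(v)$, from $r_1(v)$ to $r_2(v)$, and from $r_2(v)$ back to $\gamma$.

By Proposition \ref{p:paths}\ref{pa}, the resulting closed path has mean current $q$ and action
\[
C+(T-3)\,\kappa\,\big[\theta E(kq_1,r_1)+(1-\theta)E(kq_2,r_2)\big],
\]
with $C$ independent of $T$. Each $E(\cdot,r_i)$ is a quadratic polynomial, and $k\to1$ as $T\to+\infty$. We divide by $T$, let $T\to+\infty$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For the paths competing in $\Phi_T(q)$, the constant $B$ is the same, since $\rho(0)=\gamma$. By \eqref{lower},
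\[
\Phi_T(q)\ge\mu q-\kappa U^*(\mu)-\frac{(2|\mu|+4B)R}{T}\quad\text{for all }\mu\in\R .
\]
Letting $T\to+\infty$ and then taking the supremum over $\mu$, we get $\liminf_T\Phi_T(q)\ge\kappa U^{**}(q/\kappa)$. Theorem \ref{t:upper} completes the proof.
\end{proof}

Theorem \ref{mainthm} reduces the original form of the principle to the convexity of $U$. We verify the latter in two situations where \eqref{oldcond} is not available.

\begin{prop}\label{p:convex}
The function $U$ is convex, and hence $\Phi(q)=\kappa U(q/\kappa)$ for all $q\in\R$, in each of the following cases:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\sigma$ attains its maximum over $I$ in the closed interval with endpoints $\rho_0,\rho_1$;
\item $I=(0,+\infty)$, $D$ is constant and $\sigma(\xi)=c\,\xi^2$ with $c>0$ (the KMP coefficients).
\end{enumerate}
\end{prop}

\begin{proof}
Put $U_0(q):=U(q)-bq$.

(1) Let $J_0$ be the closed interval with endpoints $0,y_1$, and let $a$ attain its maximum $\bar a$ at $y_*\in J_0$. For $t>0$ set
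\[
g:=q^2\left(\frac1a-\frac1{\bar a}\right)\ge0,\qquad G_t(q):=\frac{q^2}{2\bar a}-\frac t2+\int_{J_0}\sqrt{g+t}\dd y,\qquad L(t):=\int_{J_0}\frac{{\rm d}y}{\sqrt{g+t}} .
\]
Each $G_t$ is convex in $q$. The inequality $g+t+y'^2\ge2|y'|\sqrt{g+t}$ and \eqref{Uy} give $U_0\ge G_t$.

Suppose that $L(t)\le1$. Take the monotone solution of $|y'|=\sqrt{g(y)+t}$ joining $0$ to $y_1$, and insert a plateau of length $1-L(t)$ at the level $y_*$. This competitor in \eqref{Uy} gives
\[
U_0(q)\le G_t(q)+\frac t2(1-L(t)).
\]
The function $L$ is continuous and vanishes at infinity. Thus either $L(t)=1$ for some $t$, or $L(t)<1$ for all $t$, in which case we let $t\to0$. In both cases $U_0(q)=\sup_{t>0}G_t(q)$, so $U_0$ is convex.

(2) After rescaling $q$ and $U$, we may assume $D=c=1$. With $w:=\log r$, the number $U_0(q)$ is the minimum of
\[
\frac12\int_0^1\big(q^2e^{-2w}+w'^2\big)\dd x,\qquad w(0)=\log\rho_0,\quad w(1)=\log\rho_1 .
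\]
This functional is coercive and strictly convex. It has a unique minimizer, which depends continuously on $q$ in the uniform norm. Denoting by $r$ its exponential, we deduce that $U_0\in C^1(\R)$, with
\[
\nu:=U_0'(q)=q\int_0^1r^{-2}\dd x .
\]
The Euler--Lagrange equation reads $rr''-r'^2=-q^2$. Differentiating it, we see that $r''=-\omega^2r$ for a real constant $\omega^2$, possibly non-positive. Since $r>0$ on $[0,1]$, we have $\omega^2<\pi^2$.

Put $\phi(x):=\sin(\omega x)/\omega$, with $\phi(x):=x$ if $\omega=0$. Then
\[
r=\rho_0\phi'+r'(0)\phi,\qquad q^2=r'(0)^2+\omega^2\rho_0^2,\qquad\left(\frac\phi r\right)'=\frac{\rho_0}{r^2}.
\]
The last identity gives $\rho_0\rho_1\nu=q\,\phi(1)$, where $\phi(1)>0$. The first two then give
\[
(\rho_0\rho_1\nu)^2=\rho_0^2+\rho_1^2-2\rho_0\rho_1\cos\omega .
\]
Now $\cos\omega$ is a strictly decreasing function of $\omega^2\in(-\infty,\pi^2)$. Hence $\nu$ determines $\omega^2$, and then $q=\rho_0\rho_1\nu/\phi(1)$. So $U_0'$ is continuous and injective. As it has the sign of $q$, it is increasing.
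\end{proof}

\begin{rmk}
As observed in \cite{B1,B2}, the convex envelope cannot be omitted in general. Discontinuous coefficients give an explicit example. Take $I=\R$ and $\rho_0=\rho_1=0$, with $\sigma=1$ on $(-\infty,1)$, $\sigma=2$ on $[1,+\infty)$, and $D=\sqrt\sigma$.

If $r<1$ everywhere, then $E(q,r)\ge q^2/2$, with equality for $r\equiv0$. If $r$ takes the value $1$ for the first time at $l_1$ and for the last time at $1-l_2$, then
\[
E(q,r)\ge\frac{q^2}4+\sum_{i=1}^2\left(\frac1{2l_i}+\frac{q^2l_i}4\right)\ge\frac{q^2}4+\sqrt2\,|q| ,
\]
and a trapezoidal profile gives equality when $|q|\ge2\sqrt2$. Therefore
\[
U(q)=\min\left\{\frac{q^2}2,\ \frac{q^2}4+\sqrt2\,|q|\right\},
\]
which has concave corners at $q=\pm4\sqrt2$. Near these currents it pays to share the time between two stationary profiles. By Theorem \ref{mainthm}, no other dependence on time lowers the long-time cost further.
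\end{rmk}

\end{document}
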